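\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,mathrsfs}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\F{\mathbb F}
\def\E{\mathbb E}
\def\Pr{\mathbb P}
\def\1{\mathbf 1}
\def\BB{\mathscr B}
\def\CC{\mathscr C}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Random Fourier series on free groups]{Failure of the Marcus--Pisier theorem for random Fourier series on free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a discrete abelian group, the almost sure continuity of a random Fourier series does not depend on the law of its i.i.d.\ symmetric multipliers, provided their variance is finite and non-zero. We show that this theorem of Marcus and Pisier is false on the free group: there is a series which converges in the reduced $C^\ast$-algebra for every choice of signs, and whose Gaussian version is almost surely unbounded. More precisely, we determine exactly when convergence for one law implies convergence for another. Our examples involve only positive words, so they apply to the non-commutative disc algebra as well. The same construction shows that Billard's theorem fails on the free group, and that summability along cyclic subgroups does not ensure almost sure boundedness.
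\end{abstract}

\maketitle

\section{Introduction}

A random series in a Banach space is usually sensitive to the law of its multipliers. The Gaussian series $\sum\gamma_nx_n$ converges only if the Rademacher series $\sum\varepsilon_nx_n$ does, but the converse already fails in $c_0$. Fourier series are a remarkable exception. Although they live in a space of continuous functions, translation invariance makes the law of the multipliers irrelevant.

\medskip

The study of random Fourier series began with Paley and Zygmund \cite{PZ} and Salem and Zygmund \cite{SZ}. Billard \cite{Billard} showed that such a series is almost surely continuous as soon as it is almost surely bounded. Dudley \cite{Dudley} and Fernique \cite{Fernique} characterized continuity in the Gaussian case by an entropy integral, and Marcus and Pisier proved that the same integral governs all other cases. Their result contains the following statement.

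\begin{theorem}[\cite{MP}, Chapter I]\label{classical}
Let $G$ be a countable abelian group and let $a\in\ell^2(G)$. Let $(\xi_g)_{g\in G}$ be independent copies of a symmetric random variable $\xi$ of variance $1$. Whether $\sum_g\xi_ga(g)\chi(g)$ almost surely converges uniformly in $\chi\in\widehat G$ does not depend on the law of $\xi$.
\end{theorem}

There are two ways to remove commutativity from this statement. One may replace $\widehat G$ by a non-abelian compact group, and this is done in \cite{MP}. Or one may let $G$ be a non-abelian discrete group, in which case $C(\widehat G)$ becomes the reduced $C^\ast$-algebra $C^\ast_r(G)$, and the series becomes
\begin{equation}\label{series}
\sum_{g\in G}\xi_g\,a(g)\,\lambda(g),
\end{equation}
where $\lambda$ is the left-regular representation. Our subject is the question whether Theorem \ref{classical} holds in this second setting. To our knowledge it has remained open even for the basic example, the free group.

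\medskip

Several neighbouring questions have been answered. In non-commutative $L^p$ with $1\le p<\infty$, the series in Equation \ref{series} converges exactly when $a\in\ell^2$, by the Khintchine inequalities of Lust-Piquard and Pisier \cite{LP,LPP}. Pisier \cite{Pisier} characterized the functions on a discrete group which remain completely bounded multipliers under random changes of sign, and Youn \cite{Youn} studied Helgason's theorem on randomized measures for compact quantum groups. For the operator norm, Bandeira, Kunisky, Mixon and Zeng \cite{BKMZ} obtained sharp estimates when $G$ is finite, $a$ is constant and $\xi$ is Gaussian. On the free group, Haagerup's inequality \cite{Haagerup} yields the classical sufficient condition of Paley and Zygmund, for all laws at once (see Section \ref{survives}). None of these results suggests that the law should matter.

\medskip

We will show that it matters as much as it does in an arbitrary Banach space. To state this we need some notation. Let $\F_2$ be the free group on generators $u,v$, and let $\F_2^+$ be the monoid of positive words. For a function $f$ on $\F_2$, let $\|f\|_\ast\in[0,\infty]$ be the norm of left convolution by $f$ on $\ell^2(\F_2)$. If $f$ is supported in $\F_2^+$, let $\|f\|_+\le\|f\|_\ast$ be the norm of the same convolution on $\ell^2(\F_2^+)$. This is the norm of Popescu's non-commutative disc algebra \cite{Popescu}.

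\begin{definition}\label{definition classes}
A random variable $\xi$ is {\bf standard} if it is real and symmetric with $\E\xi^2=1$. Subscripts denote independent copies, and $\xi a$ denotes the random function $g\mapsto\xi_ga(g)$. Let $\BB_\xi$ be the set of $a\in\ell^2(\F_2)$ with $\|\xi a\|_\ast<\infty$ almost surely. Let $\CC_\xi\subseteq\BB_\xi$ be the set of those $a$ for which the series in Equation \ref{series} almost surely converges in norm. Finally, put
\[ M_\xi(m)=\E\max_{1\le i\le m}|\xi_i|,\qquad m\ge1. \]
\end{definition}

A classical convexity argument shows that, if $M_\eta/M_\xi$ is bounded, then $\eta$-series are dominated by $\xi$-series in every Banach space. Our main theorem says that on the free group no other comparison holds.

\begin{theorem}\label{main theorem}
For standard variables $\xi$ and $\eta$, the following are equivalent.
\begin{itemize}
\item[(a)] $\CC_\xi\subseteq\CC_\eta$.
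\item[(b)] $\BB_\xi\subseteq\BB_\eta$.
\item[(c)] For every non-negative $a\in\CC_\xi$ supported in $\F_2^+$, we have $\|\eta a\|_+<\infty$ with positive probability.
\item[(d)] $\sup_m M_\eta(m)/M_\xi(m)<\infty$.
\end{itemize}
\end{theorem}

For example, the standard variables with $\Pr(|\xi|>x)=\exp(-c_px^p)$, $0<p<\infty$, have $M_\xi(m)\asymp(\log m)^{1/p}$ for $m\ge2$. They therefore give a continuum of distinct classes $\CC_\xi$, where an abelian group has only one. For bounded multipliers, the convergent half of the counterexample needs no randomness.

\begin{corollary}\label{main corollary}
Let $\eta$ be an unbounded standard variable, for instance a Gaussian. There is a non-negative $a\in\ell^2(\F_2^+)$ such that $\sum_gc_g\,a(g)\lambda(g)$ converges in $C^\ast_r(\F_2)$ for {\em every} bounded family of scalars $(c_g)$, while almost surely $\|\eta a\|_\ast=\|\eta a\|_+=\infty$.
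\end{corollary}

Convolution norms do not change on passing to a larger group. Hence Theorem \ref{classical} fails for every group containing $\F_2$, and in particular for non-elementary hyperbolic groups and for $SL(n,\Z)$, $n\ge2$.

\medskip

Here is the idea of the proof. We construct polynomials $a$ for which $\E\|\xi a\|_\ast$ is arbitrarily close to $M_\xi(m)$, simultaneously for all $\xi$. On $\Z$, a lacunary polynomial sees the sum of the moduli of its coefficients. Its compression to a suitable finite set $P\subset\Z$ sees only the largest modulus in each block of $m$ coefficients. The free group lets us reward a vector for staying in $P$: at every point of $P$ we attach another lacunary polynomial, in a new direction, and we repeat this $t$ times. A vector which always stays in the prescribed sets collects $t$ contributions. A vector can gain more at one step by leaving, but it can leave only once, and the total effect of leaving is of order $\sqrt t$.

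\medskip

Section \ref{primer} collects the standard facts we need about convolution norms and random series. In Section \ref{cyclic} we construct the set $P$, and recall how to estimate a sum over freely placed subgroups. In Section \ref{nested} we iterate these two steps and prove Theorem \ref{main theorem}. Section \ref{applications} contains two further applications: Billard's theorem fails on $\F_2$, and a function which is uniformly summable on cosets of cyclic subgroups can be unbounded for all choices of signs. We end by showing that the gap between Gaussian and Rademacher series can grow only very slowly with the degree.

\section{A Random Series Primer}\label{primer}

Nothing in this section is new. For the probabilistic background we refer to \cite{LT}, Chapters 2, 4 and 6.

\subsection{Convolution norms}\label{norms}
For a function $f$ on a discrete group $G$, the norm $\|f\|_\ast$ is the supremum of $|\langle f\ast\varphi,\psi\rangle|$ over finitely supported unit vectors $\varphi,\psi\in\ell^2(G)$. (Inner products are linear in the first variable.) It is therefore lower semicontinuous under pointwise convergence, and so is $\|\cdot\|_+$. We write $\lambda(f)=\sum_gf(g)\lambda(g)$.

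\medskip

Let $H$ be a subgroup of $G$. A function supported in $H$ has the same norm in $H$ as in $G$, because $\lambda|_H$ is a multiple of the regular representation of $H$. Compressing to $\ell^2(H)$ then gives, for any $f$,
\begin{equation}\label{restriction}
\|f\1_H\|_\ast\le\|f\|_\ast.
\end{equation}
We will use the positive words
\begin{equation}\label{free family}
b_n=u^nvu^n,\qquad n\ge1.
\end{equation}
They freely generate a subgroup of $\F_2$, since no letter $v^{\pm1}$ cancels in a reduced word in the $b_n^{\pm1}$.

\subsection{Almost sure and mean behaviour}
The contraction principle says that, for finitely supported $a$ and any $\theta\colon\F_2\to[-1,1]$,
\begin{equation}\label{contraction}
\E\|\xi\theta a\|\le\E\|\xi a\|.
\end{equation}
Here and in the next lemma, $\|\cdot\|$ stands for either $\|\cdot\|_\ast$ or $\|\cdot\|_+$; in the second case $a$ is supported in $\F_2^+$. We also use a theorem of Hoffmann-J\o rgensen \cite{HJ}: if $X_n$ are independent random vectors in a separable Banach space, if their partial sums $S_n$ are almost surely bounded, and if $\E\sup_n\|X_n\|<\infty$, then $\E\sup_n\|S_n\|<\infty$.

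\begin{lemma}\label{mean}
Let $\xi$ be standard and $a\in\ell^2(\F_2)$.
\begin{itemize}
\item[(i)] The event $\|\xi a\|<\infty$ has probability $0$ or $1$. It has probability $1$ if and only if $\sup_A\E\|\xi a\1_A\|<\infty$, where $A$ ranges over finite sets.
\item[(ii)] We have $a\in\CC_\xi$ if and only if, for every $\epsilon>0$, there is a finite set $A_0$ such that $\E\|\xi a\1_A\|_\ast<\epsilon$ for all finite $A$ disjoint from $A_0$. In particular $\CC_\xi$ does not depend on the order of summation.
\end{itemize}
\end{lemma}

\begin{proof}
Fix an enumeration of $\F_2$, and let $S_n$ be the partial sums. The event in (i) is a tail event. If the supremum is finite, the event is almost sure by lower semicontinuity and Fatou's lemma. Conversely, reversing the signs outside $A$ preserves the law of $\xi a$, so $\Pr(\|\xi a\1_A\|>x)\le2\Pr(\|\xi a\|>x)$. If $\|\xi a\|<\infty$ almost surely, the $S_n$ are thus bounded in probability, and hence almost surely bounded by L\'evy's inequality. Since $\E\sup_g|\xi_ga(g)|\le\|a\|_2$, we get $\E\sup_n\|S_n\|<\infty$. Equation \ref{contraction} now gives (i).

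By the same integrability, almost sure convergence of $S_n$ implies convergence in $L^1$. The converse holds for all sums of independent random vectors. By Equation \ref{contraction}, the condition in (ii) is the Cauchy criterion in $L^1$.
\end{proof}

\subsection{Expected maxima}
The next lemma is a form of the Hardy--Littlewood--P\'olya majorization principle.

\begin{lemma}\label{domination}
Let $\xi,\eta$ be standard, and suppose $M_\eta(m)\le CM_\xi(m)$ for all $m$. Then for any vectors $x_1,\ldots,x_n$ in a normed space,
\[ \E\Big\|\sum_i\eta_ix_i\Big\|\le2eC\;\E\Big\|\sum_i\xi_ix_i\Big\|. \]
\end{lemma}

\begin{proof}
Let $\xi^\ast$ be the decreasing rearrangement of $|\xi|$ on $(0,1]$, and let $I_\xi(s)=\int_0^s\xi^\ast$. From $M_\xi(m)=\int_0^1\xi^\ast(s)\,m(1-s)^{m-1}\,ds$ we get $M_\xi(m)\ge e^{-1}mI_\xi(1/m)$. From $\max_i|\xi_i|\le x+\sum_i(|\xi_i|-x)_+$, with $x=\xi^\ast(1/m)$, we get $M_\xi(m)\le mI_\xi(1/m)$. The same holds for $\eta$, so $I_\eta(1/m)\le eCI_\xi(1/m)$. Both functions are increasing and concave and vanish at $0$, so $I_\eta\le KI_\xi$ on $[0,1]$, with $K=2eC$. Hence, for $x\ge0$,
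\[ \E(|\eta|-x)_+=\sup_{0\le s\le1}\big(I_\eta(s)-xs\big)\le\E(K|\xi|-x)_+. \]
The even part of a convex function $\phi$ on $\R$ has the form $\phi(0)+\int_{[0,\infty)}(|\cdot|-x)_+\,d\nu(x)$ with $\nu\ge0$. By symmetry, it follows that $\E\phi(\eta)\le\E\phi(K\xi)$. Now replace $\eta_i$ by $K\xi_i$, one index at a time.
\end{proof}

\section{Cyclic Subgroups}\label{cyclic}

This section contains the two building blocks of the construction. In Section \ref{compression} we show that compressions of convolution operators on $\Z$ can compute maxima. In Section \ref{ping-pong} we show that a sum over freely placed subgroups is block diagonal, up to an error controlled by its $\ell^2$-norm.

\subsection{A compression which computes maxima}\label{compression}
Let $U$ be the shift on $\ell^2(\Z)$, $U\delta_p=\delta_{p+1}$, and write $[m]=\{1,\ldots,m\}$.

\begin{lemma}\label{cross}
Let $J$ be a non-empty finite set, and let $m\ge1$ and $t\ge2$ be integers. There are distinct positive integers $k(\alpha,i)$, $(\alpha,i)\in J\times[m]$, an integer $D\ge2$, and a set $P\subseteq\{-1,\ldots,-(D-1)\}$, such that the following hold for every $c\in\C^{J\times[m]}$.
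\begin{itemize}
\item[(i)] The compression of $\sum_{\alpha,i}c_{\alpha,i}U^{k(\alpha,i)}$ to $\ell^2(P)$ has norm at most $\sum_\alpha\max_i|c_{\alpha,i}|$.
\item[(ii)] There is a unit vector $\psi\in\ell^2(P)$ such that, for every $\alpha\in J$,
\[ \sum_ic_{\alpha,i}\langle U^{k(\alpha,i)}\psi,\psi\rangle=\Big(1-\frac1t\Big)\max_i|c_{\alpha,i}|. \]
\end{itemize}
\end{lemma}

\begin{proof}
We begin in $\Z^m$, with the set $P_0=\{se_i:i\in[m],\,s\in[t]\}$. It consists of $m$ arms, and does not contain the origin. Let $V_i$ be the compression to $\ell^2(P_0)$ of translation by $e_i$. If $i'\ne i$, then $se_{i'}+e_i$ has two non-zero coordinates and is not in $P_0$. So $V_i$ is the truncated shift on the $i$th arm, and vanishes on the other arms. Thus
\begin{equation}\label{arms}
\Big\|\sum_ic_iV_i\Big\|=\max_i|c_i|,\qquad c\in\C^m.
\end{equation}
Choose $i_0$ attaining this maximum, and $\omega$ of modulus $1$ with $c_{i_0}\bar\omega=|c_{i_0}|$. The unit vector $\psi_0=t^{-1/2}\sum_{s=1}^t\omega^s\delta_{se_{i_0}}$ satisfies
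\begin{equation}\label{wave}
\sum_ic_i\langle V_i\psi_0,\psi_0\rangle=c_{i_0}\,\frac{t-1}{t}\,\bar\omega=\Big(1-\frac1t\Big)\max_i|c_i|.
\end{equation}

Next consider $P_0^J\subset\Z^{J\times[m]}$, so that $\ell^2(P_0^J)=\bigotimes_{\alpha\in J}\ell^2(P_0)$. The compression of translation by $e_{\alpha,i}$ acts as $V_i$ on the factor $\alpha$, and as the identity on the others. For these operators, (i) follows from Equation \ref{arms}, and (ii) follows by taking a tensor product of vectors as in Equation \ref{wave}.

It remains to transfer this to $\Z$. Let $N=m|J|$. Let the $k(\alpha,i)$ be the numbers $1,(t+2),\ldots,(t+2)^{N-1}$ in any order, and let $D=(t+2)^N$. The homomorphism $\kappa(x)=\sum x_{\alpha,i}k(\alpha,i)$ maps the box $\{0,\ldots,t+1\}^{J\times[m]}$ injectively into $\{0,\ldots,D-1\}$. This box contains $x$ and $x+e_{\alpha,i}$ for all $x\in P_0^J$. Hence, for $x,x'\in P_0^J$, we have $\kappa(x)+k(\alpha,i)=\kappa(x')$ if and only if $x+e_{\alpha,i}=x'$. As $0\notin P_0^J$, the set $P=\kappa(P_0^J)-D$ has all the required properties.
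\end{proof}

\subsection{Sums over freely placed subgroups}\label{ping-pong}
If $Q_w$ are mutually orthogonal projections and $T_w$ are any operators, then
\begin{equation}\label{row}
\Big\|\sum_wQ_wT_w\Big\|,\ \Big\|\sum_wT_wQ_w\Big\|\ \le\ \Big(\sum_w\|T_w\|^2\Big)^{1/2}.
\end{equation}
The following lemma is the splitting into creation, annihilation and diagonal parts which underlies Voiculescu's inequality for sums of free variables \cite{Voiculescu}; see also \cite{RX}.

\begin{lemma}\label{diagonal}
Let $H_w$ be finitely many subgroups of a group $G$. Let $\Omega_w\subseteq G$ be disjoint sets such that $h(G\setminus\Omega_w)\subseteq\Omega_w$ for all $h\in H_w\setminus\{e\}$, and let $Q_w$ be the projection onto $\ell^2(\Omega_w)$. If $f_w$ is finitely supported in $H_w\setminus\{e\}$, then
\[ \Big\|\sum_w\lambda(f_w)-\sum_wQ_w\lambda(f_w)Q_w\Big\|\le2\Big(\sum_w\|f_w\|_2^2\Big)^{1/2}. \]
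\end{lemma}

\begin{proof}
By hypothesis $(1-Q_w)\lambda(f_w)(1-Q_w)=0$, so the operator to be estimated is
\[ \sum_wQ_w\lambda(f_w)(1-Q_w)+\sum_w(1-Q_w)\lambda(f_w)Q_w. \]
The hypothesis also implies that the sets $h(G\setminus\Omega_w)$, $h\in H_w$, are disjoint. Therefore $\|\lambda(f_w)(1-Q_w)\|\le\|f_w\|_2$, and likewise for $\lambda(f_w)^\ast$. Apply Equation \ref{row} to each sum.
\end{proof}

\section{Nested Cyclic Subgroups}\label{nested}

We now stack $t$ layers of the polynomials from Lemma \ref{cross}. In Section \ref{construction} we define the resulting function $a_{m,t}$, and in Section \ref{estimates} we estimate its norm with arbitrary multipliers. In Section \ref{proofs} we take the multipliers to be random, and deduce Theorem \ref{main theorem}.

\subsection{The construction}\label{construction}
Fix $m\ge1$ and $t\ge2$. Let $y_0,\ldots,y_t$ be any $t+1$ distinct words from Equation \ref{free family}, and let $H$ be the free group they generate. Start with $z_1=y_0$ and $W_0=\{e\}$. For $j=1,\ldots,t$, suppose that $z_j$ and the finite set $W_{j-1}$ have been defined, and put
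\[ R_j=t\,|W_{j-1}|. \]
Apply Lemma \ref{cross} with $J=W_{j-1}\times[R_j]$, obtaining exponents $k_j(w,r,i)$, an integer $D_j$ and a set $P_j$. Then define
\begin{equation}\label{recursion}
W_j=\{wz_j^p:w\in W_{j-1},\ p\in P_j\},\qquad z_{j+1}=z_j^{D_j}y_j.
\end{equation}
The elements $z_1,\ldots,z_{t+1}$ arise from $y_0,\ldots,y_t$ by Nielsen transformations, so they form a free basis of $H$. By a {\em syllable} of an element of $H$ we mean a maximal power of a single $z_j$ in its reduced expression in this basis. Since $0\notin P_j$, the elements $z_1^{p_1}\cdots z_j^{p_j}$ of $W_j$ have exactly $j$ syllables.

\begin{definition}\label{definition a}
For $1\le j\le t$, $w\in W_{j-1}$, $r\in[R_j]$ and $i\in[m]$, let
\[ g(w,r,i)=w\,z_j^{k_j(w,r,i)}\,w^{-1}. \]
Let $\Lambda_w$ be the set of these elements for fixed $w$. Define $a_{m,t}$ to equal $1/(tR_j)$ on $\Lambda_w$ for $w\in W_{j-1}$, and to vanish off the union of the $\Lambda_w$.
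\end{definition}

The elements $g(w,r,i)$ are distinct, because their images $k_j(w,r,i)e_j$ in the abelianization $\Z^{t+1}$ of $H$ are distinct. Although they are written as conjugates, they are positive words in $u$ and $v$.

\begin{lemma}\label{positive}
For $1\le j\le t+1$ we have $W_{j-1}z_j\subseteq\F_2^+$. Moreover, $a_{m,t}$ is supported in $\F_2^+$.
\end{lemma}

\begin{proof}
Every $z_j$ is positive, which gives the case $j=1$. If $w\in W_{j-1}$ and $p\in P_j$, then $D_j+p-1\ge0$, and so by induction
\[ (wz_j^p)z_{j+1}=(wz_j)\,z_j^{D_j+p-1}\,y_j\in\F_2^+. \]
The sets $P_j$ consist of negative integers, so $w^{-1}$ is positive too. Hence, for $k\ge1$, the element $wz_j^kw^{-1}=(wz_j)z_j^{k-1}w^{-1}$ is positive.
\end{proof}

\subsection{Estimating the norm}\label{estimates}
Write $a=a_{m,t}$. Let $c$ be any complex function on the support of $a$, and write $c_{w,r,i}$ for its value at $g(w,r,i)$. For $w\in W_{j-1}$ put
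\[ f_w=\frac1{R_j}\,c\,\1_{\Lambda_w},\qquad B_w=\frac1{R_j}\sum_{r=1}^{R_j}\max_{i\in[m]}|c_{w,r,i}|. \]
Thus $t\,ca=\sum_{j=1}^t\sum_{w\in W_{j-1}}f_w$. Put also
\[ \beta_j=\max_{w\in W_{j-1}}B_w,\qquad\sigma_j=\Big(\sum_{w\in W_{j-1}}\|f_w\|_2^2\Big)^{1/2}. \]
We first show that the contributions of the $t$ layers can be made to add up.

\begin{lemma}\label{lower}
$\displaystyle \|ca\|_+\ge\Big(1-\frac1t\Big)\frac1t\sum_{j=1}^t\min_{w\in W_{j-1}}B_w$.
\end{lemma}

\begin{proof}
For each $j$, let $\psi_j\in\ell^2(P_j)$ be the vector given by Lemma \ref{cross}(ii) for the coefficients $c_{w,r,i}$ with $w\in W_{j-1}$. Define
\[ \Psi=\sum_{p_1\in P_1,\ldots,p_t\in P_t}\psi_1(p_1)\cdots\psi_t(p_t)\,\delta_{z_1^{p_1}\cdots z_t^{p_t}z_{t+1}}. \]
This is a unit vector supported in $W_tz_{t+1}$, so it lies in $\ell^2(\F_2^+)$ by Lemma \ref{positive}.

Let $g=wz_j^kw^{-1}$ with $w\in W_{j-1}$ and $k\ge1$. An element of $W_tz_{t+1}$ has the form $x=w'z_j^py$, where $w'\in W_{j-1}$, $p\in P_j$, and $y$ is a word in $z_{j+1},\ldots,z_{t+1}$. If $w'\ne w$, then $w^{-1}w'$ is a non-trivial word in $z_1,\ldots,z_{j-1}$. In this case $gx=wz_j^k(w^{-1}w')z_j^py$ has two syllables in $z_j$, and is not in $W_tz_{t+1}$. If $w'=w$, then $gx=wz_j^{p+k}y$. Consequently
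\[ \langle\lambda(g)\Psi,\Psi\rangle=\mu_j(w)\,\langle U^k\psi_j,\psi_j\rangle, \]
where $\mu_j(z_1^{p_1}\cdots z_{j-1}^{p_{j-1}})=\prod_{s<j}|\psi_s(p_s)|^2$ defines a probability measure on $W_{j-1}$. By the choice of $\psi_j$,
\[ \langle\lambda(ca)\Psi,\Psi\rangle=\Big(1-\frac1t\Big)\frac1t\sum_{j=1}^t\sum_{w\in W_{j-1}}\mu_j(w)B_w, \]
and the lemma follows.
\end{proof}

A single $f_w$ may have norm as large as $mB_w$. The main point of the construction is that this excess does not add up over the layers.

\begin{lemma}\label{upper}
$\displaystyle \|ca\|_\ast\le\frac1t\sum_{j=1}^t\beta_j+\frac{2m}t\Big(\sum_{j=1}^t\beta_j^2\Big)^{1/2}+\frac2t\sum_{j=1}^t\sigma_j$.
\end{lemma}

\begin{proof}
We work in $\ell^2(H)$. Let $Y_j$ be the set of elements of $H$ whose first syllable is a power of $z_j$. For $w\in W_{j-1}$, let $\Omega_w=wY_j$. This is the set of elements whose first $j-1$ syllables form $w$ and whose $j$th syllable is a power of $z_j$. For fixed $j$ these sets are disjoint. Moreover, $z_j^k(H\setminus Y_j)\subseteq Y_j$ for $k\ne0$. So Lemma \ref{diagonal} applies to the subgroups $w\langle z_j\rangle w^{-1}$, $w\in W_{j-1}$, and gives
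\begin{equation}\label{layer}
\Big\|\sum_{w\in W_{j-1}}\lambda(f_w)-Z_j\Big\|\le2\sigma_j,\qquad\text{where}\quad Z_j=\sum_{w\in W_{j-1}}Q_w\lambda(f_w)Q_w.
\end{equation}
Since $Z_j$ is block diagonal,
\begin{equation}\label{crude}
\|Z_j\|\le\max_{w\in W_{j-1}}\|f_w\|_1\le m\beta_j.
\end{equation}

Let $E_j$ be the projection onto the closed span of the $\delta_x$ for which the first $j$ syllables of $x$ form an element of $W_j$, and let $E_0=1$. Then
\begin{equation}\label{flag}
E_j\le\sum_{w\in W_{j-1}}Q_w\le E_{j-1}.
\end{equation}
For $w\in W_{j-1}$, the range of $E_jQ_w$ is spanned by the vectors $\delta_{wz_j^py}$ with $p\in P_j$ and $y\in H\setminus Y_j$. We identify it with $\ell^2(P_j)\otimes\ell^2(H\setminus Y_j)$. The element $wz_j^kw^{-1}$ sends $wz_j^py$ to $wz_j^{p+k}y$, which is again of this form exactly when $p+k\in P_j$. So the compression of $\lambda(wz_j^kw^{-1})$ to this range is the compression of $U^k$ to $\ell^2(P_j)$, tensored with the identity. We apply Lemma \ref{cross}(i), with coefficients supported in $\{w\}\times[R_j]\times[m]$, and find that the compression of $\lambda(f_w)$ has norm at most $B_w$. Therefore
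\begin{equation}\label{fine}
\|E_jZ_jE_j\|\le\beta_j.
\end{equation}

By Equation \ref{flag}, the projections $\Delta_j=E_{j-1}-E_j$ are mutually orthogonal, and $Z_j=E_{j-1}Z_jE_{j-1}$. Thus
\[ \sum_jZ_j=\sum_jE_jZ_jE_j+\sum_j\Delta_jZ_j+\sum_jE_jZ_j\Delta_j. \]
The first sum has norm at most $\sum_j\beta_j$, by Equation \ref{fine}. Each of the other two has norm at most $m(\sum_j\beta_j^2)^{1/2}$, by Equations \ref{row} and \ref{crude}. Adding the errors from Equation \ref{layer} and dividing by $t$ completes the proof.
\end{proof}

\subsection{The comparison theorem}\label{proofs}
When the multipliers are random, each $B_w$ is an empirical mean of maxima. We chose $R_j$ large enough for all of these means to be accurate at once.

\begin{theorem}\label{finite}
The function $a=a_{m,t}$ is non-negative and finitely supported in $\F_2^+$, and $\|a\|_2=\sqrt m/t$. It has the following properties.
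\begin{itemize}
\item[(i)] For every standard $\xi$, and for both $\|\cdot\|=\|\cdot\|_\ast$ and $\|\cdot\|=\|\cdot\|_+$,
\[ \E\,\big|\,\|\xi a\|-M_\xi(m)\,\big|\le\frac{8m^{3/2}}{\sqrt t}. \]
\item[(ii)] If $|c|\le1$, then $\|ca\|_\ast\le1+4m/\sqrt t$. If $|c|=1$, then $\|ca\|_+\ge1-1/t$.
\end{itemize}
\end{theorem}

\begin{proof}
If $|c|=1$, then $B_w=1$ and $\sigma_j^2=m|W_{j-1}|/R_j=m/t$. This gives $\|a\|_2^2=t^{-2}\sum_j\sigma_j^2=m/t^2$. If $|c|\le1$, the same values are upper bounds. Part (ii) now follows from Lemmas \ref{lower} and \ref{upper}.

For (i), take $c_g=\xi_g$, and write $M=M_\xi(m)$. Since $\E\max_i\xi_i^2\le m$, we have $M\le\sqrt m$, and for $w\in W_{j-1}$ the variable $B_w$ has mean $M$ and variance at most $m/R_j$. Put $d_j=\max_{w\in W_{j-1}}|B_w-M|$. Then
\begin{equation}\label{moments}
\E d_j^2\le|W_{j-1}|\frac m{R_j}=\frac mt,\qquad\E\sigma_j^2=\frac mt,\qquad(\E\beta_j^2)^{1/2}\le M+\sqrt{m/t}\le2\sqrt m.
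\end{equation}
By Lemmas \ref{lower} and \ref{upper}, both norms of $\xi a$ differ from $M$ by at most
\[ \frac1t\sum_jd_j+\frac Mt+\frac{2m}t\Big(\sum_j\beta_j^2\Big)^{1/2}+\frac2t\sum_j\sigma_j. \]
By Equation \ref{moments}, the expectation of this quantity is at most
\[ \sqrt{\frac mt}+\frac{\sqrt m}t+\frac{4m^{3/2}}{\sqrt t}+2\sqrt{\frac mt}\le\frac{8m^{3/2}}{\sqrt t}. \qedhere \]
\end{proof}

The main theorem follows by summing a sequence of these polynomials.

\begin{proof}[Proof of Theorem \ref{main theorem}]
Lemmas \ref{mean} and \ref{domination} show that (d) implies (a) and (b). Each of these implies (c), because $\CC_\xi\subseteq\BB_\xi$, $\CC_\eta\subseteq\BB_\eta$ and $\|\cdot\|_+\le\|\cdot\|_\ast$.

Suppose (d) fails. For $n\ge1$, choose $m_n$ with $M_\eta(m_n)\ge4^nM_\xi(m_n)$, and then $t_n\ge2$ with $8m_n^{3/2}/\sqrt{t_n}\le M_\xi(m_n)$. Put
\[ a_n=\frac{a_{m_n,t_n}}{2^nM_\xi(m_n)},\qquad a=\sum_{n\ge1}a_n. \]
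Theorem \ref{finite} gives
\[ \|a_n\|_2\le2^{-n},\qquad\E\|\xi a_n\|_\ast\le2^{1-n},\qquad\E\|\eta a_n\|_+\ge2^n-2^{-n}. \]
In particular $a$ is a non-negative element of $\ell^2(\F_2^+)$. If a finite set $A$ misses the supports of $a_1,\ldots,a_N$, then Equation \ref{contraction} gives $\E\|\xi a\1_A\|_\ast\le\sum_{n>N}2^{1-n}$. So $a\in\CC_\xi$, by Lemma \ref{mean}(ii).

On the other hand, let $A_n$ be the support of $a_n$. Since $0\le a_n\le a\1_{A_n}$, Equation \ref{contraction} gives $\E\|\eta a\1_{A_n}\|_+\ge2^n-2^{-n}$. By Lemma \ref{mean}(i), $\|\eta a\|_+=\infty$ almost surely. Thus (c) fails.
\end{proof}

\begin{proof}[Proof of Corollary \ref{main corollary}]
Since $\eta$ is unbounded, $M_\eta(m)\to\infty$. Choose $m_n$ with $M_\eta(m_n)\ge4^n$, let $t_n=64m_n^3$, and put $a=\sum_{n\ge1}2^{-n}a_{m_n,t_n}$. As in the preceding proof, $a\in\ell^2(\F_2^+)$ and $\|\eta a\|_+=\infty$ almost surely. Suppose $|c|\le1$, and let $A$ be a finite set missing the supports of the first $N$ summands. Then Theorem \ref{finite}(ii) gives $\|ca\1_A\|_\ast\le2\sum_{n>N}2^{-n}$, so the series $\sum_gc_ga(g)\lambda(g)$ converges in norm.
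\end{proof}

\section{Boundedness and Continuity}\label{applications}

We finish by examining three other parts of the classical theory. Section \ref{billard} concerns Billard's theorem, Section \ref{cosets} the role of abelian subgroups, and Section \ref{survives} the Salem--Zygmund estimate.

\medskip

In the first two of these, $a_n$ denotes $a_{1,t}$ with $t=4^n$, $n\ge1$. For different $n$ we build $a_n$ from disjoint sets of the words in Equation \ref{free family}, and we write $H_n$ for the subgroup generated by the $n$th set. Thus $a_n$ is supported in $H_n\setminus\{e\}$, $\|a_n\|_2=4^{-n}$, and the $H_n$ generate their free product.

\subsection{Bounded series which are not continuous}\label{billard}

\begin{theorem}\label{theorem Billard}
Let $a=\sum_na_n$. For every standard $\xi$, the function $\xi a$ almost surely defines a bounded operator which does not belong to $C^\ast_r(\F_2)$. In particular $\BB_\xi\ne\CC_\xi$.
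\end{theorem}

\begin{proof}
By Theorem \ref{finite}(i), $\sum_n\E\big|\|\xi a_n\|_\ast-\E|\xi|\big|<\infty$. Hence $\|\xi a_n\|_\ast\to\E|\xi|>0$ almost surely. Apply Lemma \ref{diagonal} in the free product of the $H_n$, taking for $\Omega_n$ the set of elements whose normal form begins in $H_n$. We obtain
\[ \Big\|\sum_{n\le N}\xi a_n\Big\|_\ast\le\sup_n\|\xi a_n\|_\ast+2\|\xi a\|_2 \]
for all $N$. So $\|\xi a\|_\ast<\infty$ almost surely.

By Equation \ref{restriction}, the maps $f\mapsto f\1_{H_n\setminus\{e\}}$ have norm at most $2$. Each finitely supported $f$ is killed by all but finitely many of them, so they tend to $0$ pointwise on $C^\ast_r(\F_2)$. But they send $\xi a$ to $\xi a_n$, which almost surely does not tend to $0$.
\end{proof}

\subsection{Cosets of cyclic subgroups}\label{cosets}
The abelian subgroups of $\F_2$ are cyclic. One might hope to prove almost sure boundedness by bounding the classical entropy integral uniformly over their cosets. In fact even a uniform $\ell^1$-bound is not enough.

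\begin{lemma}\label{coset mass}
If $C$ is a coset of a cyclic subgroup of $\F_2$, then $\sum_{g\in C}a_{m,t}(g)\le m/t$.
\end{lemma}

\begin{proof}
The values of $a_{m,t}$ are at most $1/t^2$, so we may assume that $C$ contains at least three points of the support. We use two elementary facts. First, a non-empty intersection of $C$ with a subgroup $K$ is a coset of a cyclic subgroup of $K$, so its image under a homomorphism $K\to\Z^d$ lies on a line. Second, a line containing three distinct non-zero points of the coordinate axes is itself an axis.

Applying these facts to the abelianization of $H$, we see that all the points $g(w,r,i)$ in $C$ have $w\in W_{j-1}$ for a single $j$. Now let $K$ be generated by the elements $wz_jw^{-1}$, $w\in W_{j-1}$. These are conjugates of $z_j$ by distinct elements of $\langle z_1,\ldots,z_{j-1}\rangle$, so they form a free basis of $K$. In the abelianization of $K$, the point $g(w,r,i)$ maps to $k_j(w,r,i)e_w$. Hence all the points of the support in $C$ lie in a single $\Lambda_w$, on which $a_{m,t}$ has total mass $m/t$.
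\end{proof}

\begin{theorem}\label{theorem cosets}
There is a non-negative $a\in\ell^2(\F_2^+)$ such that $\sum_{g\in C}a(g)\le1$ for every coset $C$ of a cyclic subgroup, and yet $\|ca\|_\ast=\infty$ whenever $|c|=1$.
\end{theorem}

\begin{proof}
Take $a=\sum_n2^na_n$. Both $\|a\|_2$ and the mass of any such coset are at most $\sum_n2^n4^{-n}=1$. By Equation \ref{restriction} and Theorem \ref{finite}(ii), $\|ca\|_\ast\ge2^n\|ca_n\|_\ast\ge2^n(1-4^{-n})$ for every $n$.
\end{proof}

\subsection{Polynomials of given degree}\label{survives}
The classical sufficient conditions do carry over to $\F_2$. This is a routine consequence of Haagerup's inequality, which we include in order to bound the size of the effect found above. The moment estimate in the proof is a simple case of the non-commutative Khintchine inequality; compare \cite[Lemma 4.1]{MV}.

\begin{proposition}\label{Salem-Zygmund}
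There is an absolute constant $C$ with the following property. If $a$ is supported on words of length at most $n$, where $n\ge16$, then for every standard $\xi$,
\begin{equation}\label{SZ bound}
\E\|\xi a\|_\ast\le C\sqrt{\log n}\;\|a\|_2.
\end{equation}
Moreover, for Gaussian $\gamma$ and Rademacher $\varepsilon$,
\begin{equation}\label{gap}
\E\|\gamma a\|_\ast\le C\sqrt{\log\log n}\;\E\|\varepsilon a\|_\ast.
\end{equation}
\end{proposition}

\begin{proof}
Haagerup's inequality \cite[Lemma 1.4]{Haagerup} states that $\|f\|_\ast\le(r+1)\|f\|_2$ for $f$ supported on words of length $r$. By the Cauchy--Schwarz inequality, $\|f\|_\ast^2\le(r+1)^3\|f\|_2^2$ for $f$ supported on words of length at most $r$. Let $X=\lambda(\varepsilon a)$, and let $\tau$ be the canonical trace. Applying this bound to $(X^\ast X)^q$ and expanding the trace gives
\begin{align*}
\E\|X\|^{4q}&\le(2qn+1)^3\;\E\,\tau\big((X^\ast X)^{2q}\big)\\
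&\le(2qn+1)^3\;\E\Big(\sum_g\varepsilon_g|a(g)|\Big)^{4q}\le(2qn+1)^3(4q)^{2q}\|a\|_2^{4q}.
\end{align*}
Taking $q=\lceil\log n\rceil$ proves Equation \ref{SZ bound} for $\xi=\varepsilon$. The general case follows by conditioning on the $|\xi_g|$, since $\E\|\xi a\|_2\le\|a\|_2$.

For Equation \ref{gap}, split $\gamma$ according to whether $|\gamma|\le s$, where $s=2\sqrt{\log\log n}$. The bounded part contributes at most $s\,\E\|\varepsilon a\|_\ast$, by the contraction principle. The other part has variance $O(e^{-s^2/4})=O(1/\log n)$, so it contributes $O(\|a\|_2)$ by Equation \ref{SZ bound}. Finally, $\|a\|_2\le\|\varepsilon a\|_\ast$.
\end{proof}

Summing Equation \ref{SZ bound} over the ranges $2^{2^k}\le|g|<2^{2^{k+1}}$ recovers the Paley--Zygmund condition: if $\sum_g|a(g)|^2\log^{1+\epsilon}(2+|g|)<\infty$ for some $\epsilon>0$, then $a\in\CC_\xi$ for every standard $\xi$. So the examples in this paper have to use very long words. Indeed, $|W_j|$ is at least exponential in $|W_{j-1}|$.

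\medskip

We have not determined the true order of growth in Equation \ref{gap}; Theorem \ref{finite} shows only that the factor cannot be bounded. Nor do we have an explicit description of $\CC_\xi$, although Theorem \ref{main theorem} shows that any such description must involve the law of $\xi$. Finally, our construction needs a free subgroup, and we do not know whether Theorem \ref{classical} extends to all amenable groups.

\end{document}
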